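\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newenvironment{Remark}{\par\smallskip\noindent{\bf Remark.}}{\par\smallskip}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diver}{div}

\begin{document}

\begin{center}
{\bf\Large Homogenization of Heat Equations on Tubes around $\mathbf{C^1}$-Submanifolds}
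\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} {\sl We study the Dirichlet heat semigroup on the $\eps$-neighborhood of a closed $l$-dimensional $C^1$-submanifold of a Riemannian manifold. For $l\le 6$ and every codimension, the renormalized semigroups converge as $\eps\to0$ if and only if the second fundamental form is square integrable and the effective Hamiltonian is bounded below. For $l\ge7$ this criterion is false. It is valid in the class $C^{1,\gamma}$ precisely when $\gamma\ge (l-6)/(2l-6)$.}
\end{quote}

\section{Introduction}

The subject of this paper is the heat flow near a submanifold which need not be smooth. Let $M$ be a smooth Riemannian manifold of dimension $m$, let $L\subset M$ be a compact embedded $C^1$-submanifold without boundary of dimension $1\le l<m$, and let $L(\eps)$ be the set of points at distance less than $\eps$ from $L$. For smooth $L$, Wittich \cite{W1} proved that the renormalized Dirichlet heat semigroup of $L(\eps)$ converges to the semigroup of an operator $-\Delta_L+W_L$ on $L$. The potential $W_L$ is quadratic in the second fundamental form. We ask for which submanifolds this theorem is true.

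For smooth $L$ the conclusion has been strengthened considerably. Convergence in Sobolev spaces is proved in \cite{W2,NW}, and adiabatic perturbation theory gives effective operators beyond the leading order \cite{LTW,LT,HLT}. For hypersurfaces of Euclidean space, norm resolvent convergence with a rate is proved in \cite{KRT} under bounds on derivatives of the principal curvatures; see also \cite{KRRS}. The closest work on rough submanifolds that we know is that of Krej\v{c}i\v{r}\'{\i}k and \v{S}ediv\'akov\'a \cite{KS}, who prove norm resolvent convergence for space curves of class $W^{2,\infty}$. In all these papers the curvature is bounded and the tube is a fiber bundle over $L$.

We make no assumption on the curvature, so the normal discs may intersect for every $\eps$. The limit operator should at least exist: $L$ should have square integrable curvature, and $-\Delta_L+W_L$ should be bounded below. We show that these conditions are necessary in every dimension and sufficient for $l\le6$. No relative form bound on $W_L$ is needed. For $l\ge7$ they are not sufficient, because small spikes can thicken the tube while contributing little to $W_L$. We determine the exact H\"older regularity which excludes this.

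The operators are introduced in Section \ref{S2}, and the results are stated in Section \ref{S3}. In Section \ref{S4} we describe $L(\eps)$ in the Fermi coordinates of a mollified submanifold. The Jacobi field computation there follows \cite{W1}. An $\eps$-dependent smoothing was used in \cite{KS}, where the curvature is averaged on a scale much larger than $\eps$. We smooth the submanifold itself, on a scale smaller than $\eps$. Section \ref{S5} constructs test functions and proves necessity. In Section \ref{S6} we estimate the amount by which the fibers of the tube exceed balls of radius $\eps$. This is where the dimension enters.

The main estimate is in Section \ref{S7}. Since $W_L$ may be critical, we cannot give up any fraction of the kinetic energy to control errors. Instead we show that mollification produces a positive gain, and that this gain controls them. In Section \ref{S8} we pass, as in \cite{W1}, from epi-convergence of the forms to convergence of the semigroups. Section \ref{S9} contains the counterexamples.

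\section{The Dirichlet Laplacian and the effective form}\label{S2}

Put $n=m-l$. Let $\lambda_0$ be the lowest Dirichlet eigenvalue of the unit ball of $\R^n$. Let $U$ be its positive normalized eigenfunction, extended by zero, and $U_R(w)=R^{-n/2}U(w/R)$. We also regard these radial functions as functions of $|w|$. All functions are real, and $\Delta=\diver\nabla$. We denote by $H_\eps$ the self-adjoint operator of the form
$$
Q_\eps(u)=\int_{L(\eps)}\Big(|du|^2-\frac{\lambda_0}{\eps^2}u^2\Big),\qquad u\in W^{1,2}_0(L(\eps)).
$$

We say that $L$ is of class $W^{2,p}$ or $C^{1,\gamma}$ if, in smooth local coordinates, it is the graph of a $C^1$-map of that class.

\begin{Definition}
Let $L$ be of class $W^{2,2}$, with second fundamental form $A$ and mean curvature vector $\tau=\tr A$. Let $e_i$ and $\nu_a$ be orthonormal tangent and normal frames, and let $K$ be the sectional curvature of $M$. The {\em effective potential} is
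\begin{equation}\label{pot}
W_L=\frac14|\tau|^2-\frac12|A|^2-\frac12\sum_{i,a}K(e_i,\nu_a)-\frac16\sum_{a\ne b}K(\nu_a,\nu_b)\in L^1(L).
\end{equation}
The {\em effective form} is $q(\psi)=\int_L(|d\psi|^2+W_L\psi^2)$, defined on Lipschitz functions.
\end{Definition}

For smooth $L$, the Gauss equation identifies (\ref{pot}) with the potential of \cite{W1}. The next lemma uses the familiar link between positive Schr\"odinger forms and Riccati inequalities; compare \cite{JMV}.

\begin{Lemma}\label{closable}
Suppose that $q$ is bounded below on $L^2(L)$. Then $q$ is closable. The domain of its closure, again denoted by $q$, embeds compactly into $L^1(L)$. If $\psi_\pm\ge0$ lie in this domain and $\psi_+\psi_-=0$, then $q(\psi_+-\psi_-)\le q(\psi_+)+q(\psi_-)$.
\end{Lemma}

\begin{Proof}
Adding a constant to $W_L$, we assume $q\ge0$. For a square integrable one-form $X$ and a Lipschitz function $\varrho$ put
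$$
\ell(X,\varrho)=\int_L\big((W_L-|X|^2)\varrho+\langle X,d\varrho\rangle\big).
$$
For $\varrho>0$ this is concave and weakly upper semicontinuous in $X$, the set $\{X:\ell(X,\varrho)\ge0\}$ is weakly compact, and $\ell(d\varrho/2\varrho,\varrho)=q(\sqrt\varrho)\ge0$. Apply the minimax theorem to the convex hull of finitely many such $\varrho$ and a large ball of $L^2$. It shows that these sets have the finite intersection property. Hence there is an $X$ for which $\ell(X,\cdot)$ is a non-negative measure $\nu$. Then
\begin{equation}\label{ricc}
q(\psi)=\int_L|d\psi-X\psi|^2+\int\psi^2d\nu .
\end{equation}

Let $\psi_j$ be a $q$-Cauchy sequence tending to zero in $L^2$. Then $d\psi_j-X\psi_j$ converges in $L^2$ and tends to zero as a distribution, so it tends to zero in $L^2$. For $\varrho_j=\min(\psi_j^2,1)$ we have $|d\varrho_j|\le2|d\psi_j-X\psi_j|+2|X|\varrho_j$, and therefore $\ell(X,\varrho_j)\to0$. Thus the limit of $\psi_j$ in $L^2(\nu)$ is zero as well. This proves closability.

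By (\ref{ricc}) the form norm dominates the $W^{1,1}$-norm, which gives the compact embedding. Since $q(|\psi|)=q(\psi)$ for Lipschitz $\psi$, the functions $\psi_\pm$ are weak limits in the form domain of non-negative Lipschitz functions. Their images in $L^2(\nu)$ are therefore non-negative. Also $d\psi_\pm-X\psi_\pm=0$ almost everywhere on $\{\psi_\pm=0\}$. So (\ref{ricc}) gives $q(\psi_+,\psi_-)\ge0$.
\end{Proof}

In this situation, $H=-\Delta_L+W_L$ denotes the operator of the closed form.

To compare the Hilbert spaces, fix any $C^1$-retraction $\pi$ of a neighborhood of $L$ onto $L$. Define an isometry $J_\eps:L^2(L)\to L^2(L(\eps))$ by
$$
(J_\eps\psi)(p)=U_\eps(d(p,L))\,(c_\eps\psi)(\pi(p)),
$$
where $c_\eps>0$ is the normalizing function on $L$. Linearizing the distance and the volume along the fibers of $\pi$ shows that $c_\eps\to1$ uniformly. For smooth $L$ and the nearest point projection, $J_\eps$ agrees with the identification in \cite{W1} up to $o(1)$ in norm.

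\section{The homogenization results}\label{S3}

The first theorem holds in all dimensions.

\begin{Theorem}\label{nec}
Suppose that $\liminf_{\eps\to0}\inf\spec H_\eps>-\infty$. Then $L$ is of class $W^{2,2}$ and $q$ is bounded below.
\end{Theorem}

For the converse, put
$$
\gamma_l=\frac{l-6}{2l-6}\qquad(l\ge7).
$$
We say that $L$ satisfies (R) if one of the following holds:
\begin{itemize}
\item[(R1)] $l\le6$;
\item[(R2)] $l\ge7$ and $L$ is of class $C^{1,\gamma_l}$;
\item[(R3)] $l\ge7$ and $L$ is of class $W^{2,l}$.
\end{itemize}
In particular, every submanifold of class $C^{1,1/2}$ satisfies (R).

\begin{Theorem}\label{main}
Let $L$ satisfy {\rm(R)} and be of class $W^{2,2}$, and let $q$ be bounded below. Then $H_\eps$ is bounded below uniformly for small $\eps$, and for all large $\alpha$ the following holds as $\eps\to0$.

{\rm(i)} If $a_\eps\in L^2(L(\eps))$ has bounded norm and $J_\eps^*a_\eps\to a$ in $L^2(L)$, then
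\begin{align*}
\|(H_\eps+\alpha)^{-1}a_\eps-J_\eps(H+\alpha)^{-1}a\|&\to0,\\
\|e^{-\frac t2H_\eps}a_\eps-J_\eps e^{-\frac t2H}a\|&\to0,
\end{align*}
the latter uniformly for $t$ in compact subsets of $(0,\infty)$.

{\rm(ii)} For any $t>0$, each of the differences
$$
(H_\eps+\alpha)^{-1}-J_\eps(H+\alpha)^{-1}J_\eps^*,\qquad e^{-\frac t2H_\eps}-J_\eps e^{-\frac t2H}J_\eps^*
$$
tends to zero in operator norm if and only if $H$ has compact resolvent. In that case the $j$-th eigenvalue of $H_\eps$ converges to that of $H$ for every $j$.
\end{Theorem}

For smooth $L$, part (i) is the convergence theorem of \cite{W1}. Convergence of the semigroups in the sense of (i), to any limit, forces a uniform lower bound on $H_\eps$. Indeed, otherwise suitable multiples $a_\eps\to0$ of the ground states would have unbounded images. Thus Theorems \ref{nec} and \ref{main} give a complete criterion.

\begin{Corollary}
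Let $L$ satisfy {\rm(R)}; for instance, let $L$ be any closed $C^1$-submanifold of dimension at most six. The renormalized heat semigroups converge in the sense of Theorem \ref{main}{\rm(i)} if and only if $L$ is of class $W^{2,2}$ and $q$ is bounded below.
\end{Corollary}

Neither the dimension six nor the exponent $\gamma_l$ can be improved.

\begin{Theorem}\label{sharp}
Let $7\le l<m$ and $0<\gamma<\gamma_l$. There is a closed $l$-dimensional submanifold $L\subset\R^m$ of class $C^{1,\gamma}\cap W^{2,2}$, smooth except at one point, such that $|A|^2$ is infinitesimally form bounded with respect to $-\Delta_L$, but
$$
\lim_{\eps\to0}\inf\spec H_\eps=-\infty .
$$
\end{Theorem}

In the Sobolev scale we obtain a statement for all dimensions.

\begin{Corollary}\label{sob}
Let the closed $C^1$-submanifold $L$ be of class $W^{2,p}$, where $p\ge\max(l,2)$, and $p>2$ if $l=2$. Then the resolvents and semigroups converge in operator norm. This fails for every $1\le p<l$.
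\end{Corollary}

The positive assertion follows from Theorem \ref{main}. By the Sobolev inequality, $W_L\in L^{p/2}$ is infinitesimally form bounded, so $H$ is bounded below and has compact resolvent. The negative assertion is proved in Section \ref{S9}.

\section{Tube geometry and a reference submanifold}\label{S4}

\subsection{The local model}

Fix small numbers $\delta,\eta>0$. Take normal coordinates at a point of $L$, adapted to the tangent space of $L$. Dilate them and the metric by a large constant, and cut off far from the origin. We arrive at the following model, which agrees with the rescaled pair $(M,L)$ on the ball of radius $5$. The ambient space is $\R^l\times\R^n$ with a smooth metric which is $\delta$-close in $C^{10}$ to the Euclidean one. The submanifold is the graph of a compactly supported map $f:\R^l\to\R^n$ with $\|f\|_{C^1}\le\delta$. This map inherits the regularity of $L$. We work in the model until the end of Section \ref{S7}.

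The constants $C,c>0$ and those in $O(\cdot)$ depend only on $m$. The constants $C',c'>0$ may depend on all fixed data, but not on $\eps$. The symbol $o(1)$ refers to $\eps\to0$ with these data fixed, and is uniform in the space variables. All estimates are asserted for small $\eps$.

Let $\phi$ be the probability density on $\R^l$ proportional to $\exp(-\sqrt{1+|x|^2})$. Write $\phi^{(\sigma)}=\sigma^{-l}\phi(\cdot/\sigma)$, $\psi_\sigma=\phi^{(\sigma)}*\psi$ and $\psi_0=\psi$. Put
$$
s=\eta\eps,\qquad \Var\psi=(|\psi|^2)_s-|\psi_s|^2 .
$$
We have
\begin{equation}\label{poinc}
s^2|\nabla\psi_s|^2\le\Var\psi\le Cs^2(|\nabla\psi|^2)_s .
\end{equation}
The first inequality follows from $|\nabla\phi|\le\phi$. The second is the Poincar\'e inequality, which holds for every log-concave probability density \cite{Bo}.

The {\em reference submanifold} $\Sigma$ is the graph of $f_s$. Put
$$
z=(x,f,\nabla f),\qquad k=f-f_s,\qquad\Lambda=1+|\nabla^2f_s|,\qquad\Lambda_*(x)=\sup_{B(x,s)}\Lambda .
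$$
Since $\phi$ is even and $\nabla f$ is uniformly continuous,
\begin{equation}\label{small}
\eps\Lambda+|k|/s+|\nabla k|+\Var z+\sup_{0<\sigma\le s}|\partial_\sigma f_\sigma|=o(1).
\end{equation}

For $f\in W^{2,2}$ the effective form reads
\begin{equation}\label{qloc}
q(v)=\int\big(a(z)[\nabla v,\nabla v]+P(z,\nabla^2f)v^2\big)dx .
\end{equation}
The effective form $q_\Sigma$ of $\Sigma$ is obtained by inserting $z_s$ and $\nabla^2f_s$. Here $a=I+O(\delta)$, and $P(z,B)$ is a polynomial of degree two in $B$. All coefficients are bounded in $C^2$ as functions of $z$. The quadratic part of $P$ is
\begin{equation}\label{P2}
P_2(z,B)=-\tfrac14|B|^2+\tfrac14N(B)+O(\delta|B|^2),\qquad N(B)=|\tr B|^2-|B|^2 .
\end{equation}
The expression $N$ is a divergence:
\begin{equation}\label{null}
N(\nabla^2f)=\sum_{i,j}\partial_i\big(\partial_if\cdot\partial_{jj}f-\partial_jf\cdot\partial_{ij}f\big).
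\end{equation}

\begin{Lemma}\label{aver}
Let $f\in W^{2,2}$ and $V=\Var\nabla^2f$. For every $x$, with $B=B(x,3s)$,
\begin{align*}
\Var z(x)+s^2\sup_B\Lambda^2+s^{-2-l}\int_B|k|^2&\le Cs^2(\Lambda^2+V)(x),\\
s^{-l}\int_B\big(s^{-2}|\nabla k|^2+|\nabla^2k|^2\big)&\le CV(x).
\end{align*}
\end{Lemma}

\begin{Proof}
The bound on $\Var z$ follows from (\ref{poinc}). Since $|\nabla\log\phi|\le1$, every $\psi$ satisfies
$$
\sup_B|\psi_s|^2+s^{-l}\int_B|\psi-\psi_s|^2\le C(|\psi|^2)_s(x).
$$
With $\psi=\nabla^2f$ this bounds $\sup_B\Lambda$. The difference $\psi-\psi_s$ is unchanged if we subtract an affine function from $\psi$. Hence the integral term is at most $C\Var\psi(x)$, and by (\ref{poinc}) it is also at most $Cs^2\Var\nabla\psi(x)$. Use the first bound for $\psi=\nabla^2f$ and the second for $\psi=f$ and $\psi=\nabla f$.
\end{Proof}

\subsection{The metric in Fermi coordinates}

Gram--Schmidt orthogonalization gives an orthonormal normal frame $\nu_a$ of $\Sigma$ which is a smooth function of $z_s$. Put
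$$
\Phi(x,w)=\exp_{(x,f_s(x))}\Big(\sum w^a\nu_a\Big),\qquad|w|<4\eps .
$$
Then $d\Phi(x,w)=d\Phi(x,0)+O(\Lambda|w|)=I+O(\delta)$. So $\Phi$ is a bi-Lipschitz diffeomorphism onto $\Sigma(4\eps)$, and $|w|$ is the distance to $\Sigma$. By (\ref{small}), the distance to $L$ is $|w|+o(\eps)$.

Write the volume element as $\rho\,d\Sigma\,dw$. Let $D_i=\partial_i-(\Gamma_iw)\cdot\partial_w$ be the horizontal derivatives of the normal connection. The matrices $\Gamma_i(x)$ are antisymmetric and $O(\Lambda)$. Let $A_w$ be the Weingarten map of $\Sigma$, and put
$$
\cW=\rho^{-1/2}\Delta_w\rho^{1/2}.
$$

\begin{Lemma}\label{fermi}
At $w=0$ we have $\rho=1$, $\partial_w\log\rho=-\tau_\Sigma$ and $\cW=W_\Sigma$. Moreover $|\partial_w^j\log\rho|\le C\Lambda^j$ for $1\le j\le4$, and
\begin{equation}\label{metric}
\begin{split}
|du|^2={}&|\partial_wu|^2+|Du|_\Sigma^2+2\langle A_wDu,Du\rangle_\Sigma\\
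&+O\big(\eps^2\Lambda^2|Du|^2+|w\wedge\partial_wu|^2\big).
\end{split}
\end{equation}
\end{Lemma}

\begin{Proof}
Use an orthonormal horizontal and vertical frame in the source, and its parallel translate along the normal geodesic in the target. By the Jacobi equation, the matrix of $d\Phi$ is
$$
\cJ=\mathsf C(w)\Pi_T+\mathsf S(w)(\Pi_N-A_w\Pi_T).
$$
Here $\Pi_T,\Pi_N$ are the tangential and normal projections. With $R_w=R(\cdot,w)w$,
$$
\mathsf C=I-\tfrac12R_w+O(|w|^3),\qquad\mathsf S=I-\tfrac16R_w+O(|w|^3).
$$
These two matrices depend only on the ambient metric and have bounded derivatives. As $\rho=\det\cJ$, the derivative bounds follow. The second order Taylor polynomial of $\log\rho$ is
$$
-\tr A_w-\tfrac12\tr A_w^2-\tfrac12\tr(\Pi_TR_w)-\tfrac16\tr(\Pi_NR_w),
$$
which gives the values at $w=0$.

Next, $\cJ=I-A_w\Pi_T+O(|w|^2)$. Hence $(\cJ^T\cJ)^{-1}-I-2A_w\Pi_T$ has tangential block $O(|w|^2\Lambda^2)$, and its other blocks are $O(|w|^2)$. By the Gauss lemma this symmetric matrix annihilates the radial direction. This gives (\ref{metric}).
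\end{Proof}

If $u(x,\cdot)$ has compact support and $\hat u=\rho^{1/2}u$, integration by parts gives
\begin{equation}\label{vert}
\int|\partial_wu|^2\rho\,dw=\int\big(|\partial_w\hat u|^2+\cW\hat u^2\big)dw .
\end{equation}

\subsection{The fibers of the tube}

Let $0\le\sigma\le s$. Since $d\Phi=I+O(\delta)$, the equation
$$
\Phi(x,g^\sigma(x))=(y,f_\sigma(y)),\qquad y=y^\sigma(x),
$$
defines a map $g^\sigma:\R^l\to\R^n$ and a diffeomorphism $y^\sigma$ of $\R^l$ with differential $I+O(\delta)$. With $k^\sigma=f_\sigma-f_s$ we have
\begin{equation}\label{g}
\begin{gathered}
|x-y|+|g^\sigma(x)|\le C|k^\sigma(y)|,\qquad|\partial_\sigma g^\sigma(x)|\le C|\partial_\sigma f_\sigma(y)|,\\
|\nabla g^\sigma(x)|\le C|\nabla k^\sigma(y)|+C\|\Lambda\|_\infty|k^\sigma(y)| .
\end{gathered}
\end{equation}
The first bound compares $\Phi(x,g^\sigma)$ with $\Phi(y,0)$. The other two follow by differentiating the equation, because $d\Phi(x,g^\sigma)-d\Phi(y,0)=O(\|\Lambda\|_\infty|k^\sigma(y)|)$. We write $g=g^0$.

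The fibers $\Omega_x=\{w:\Phi(x,w)\in L(\eps)\}$ are nearly balls around $g(x)$. To measure the deviation, let $C_1=C_1(m)$ be a large constant. Using closed balls, put
\begin{equation}\label{h}
t(y)=\max\Big\{t\ge0:\osc_{B(y,t)}k\ge\frac{t^2}{C_1\eps}\Big\},\qquad h(y)=\frac{t(y)^2}{C_1\eps}.
\end{equation}
Then $t=o(\eps)$ by (\ref{small}), and $\osc_{B(y,t(y))}k=h(y)$. Consequently
\begin{equation}\label{hprop}
|k(y')-k(y)|\le h(y)+\frac{|y'-y|^2}{C_1\eps}\qquad\text{for all }y,y'.
\end{equation}

\begin{Lemma}\label{fiber}
There is a number $R_\eps=\eps-o(\eps^3)$ such that
$$
B(g(x),R_\eps)\subset\Omega_x\subset B(g(x),\eps+e(x)),\qquad e=C\,h\circ y^0+C\eps\Lambda_*^2|g|^2=o(\eps).
$$
\end{Lemma}

\begin{Proof}
Fix $x$, and use normal coordinates at $\Phi(x,0)$ in which $\Phi(x,w)=(0,w)$. The smooth function $d(p,p')^2-|p-p'|^2$ vanishes together with its first derivatives on $\{p=0\}$ and on $\{p'=0\}$. Therefore
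\begin{equation}\label{dist}
d(p,p')^2=|p-p'|^2+O(|p|^2|p'|^2).
\end{equation}
Since $(0,g)\in L$, the first inclusion holds with $R_\eps^2=\eps^2(1-C\|g\|_\infty^2)$.

Now suppose that $\Phi(x,w)$ has distance less than $\eps$ from $(y,f(y))$. Let $(\xi,\zeta)$ be the normal coordinates of the latter point, and put $y_0=y^0(x)$ and $b=|y-y_0|$. Then $|\xi|\ge b/2$ and $|(\xi,\zeta)|\le|g|+2b$. So (\ref{dist}) gives
$$
|w-\zeta|\le\eps-\frac{b^2}{10\eps}+C\eps|g|^2 .
$$
The normal coordinates have bounded second derivatives. At $\Phi(x,0)$, the differentials of the last $n$ of them annihilate the tangent space of $\Sigma$. Using also $|x-y_0|\le C|g|$, we obtain
\begin{align*}
|\zeta-g|&\le C_0|f(y)-f(y_0)-\nabla f_s(x)(y-y_0)|+Cb(b+|g|)\\
&\le C_0|k(y)-k(y_0)|+C\|\Lambda\|_\infty b^2+C\Lambda_*|g|b\\
&\le C_0|k(y)-k(y_0)|+\frac{b^2}{20\eps}+C\eps\Lambda_*^2|g|^2
\end{align*}
with $C_0=C_0(m)$. Add the two estimates, choose $C_1=20C_0$, and apply (\ref{hprop}).
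\end{Proof}

\section{Test functions and the necessary condition}\label{S5}

\subsection{An upper bound}

Here $f$ is only assumed to be $C^1$. Fix $v\in C_c^\infty(B(0,1))$. Let $\beta:\R^l\to\R^n$ be smooth, possibly depending on $\eps$, with $\eps|\beta|=o(1)$. With $\Lambda_1=\Lambda+|\beta|$ and norms in $L^2(dx)$, put
\begin{gather*}
\cA^2=\frac{s}{\eps^4}\int_0^s\|v\,\partial_\sigma f_\sigma\|^2d\sigma,\qquad
\cB^2=\frac1{\eps^2s}\int_0^s\|v\nabla k^\sigma\|^2d\sigma,\\
\cC=\eps\|v\nabla\beta\|,\qquad\cN=\|\Lambda_1v\| .
\end{gather*}

\begin{Proposition}\label{upper}
There are $u_\eps\in W_0^{1,2}(L(\eps))$ with $\|u_\eps-J_\eps v\|\to0$ and
\begin{align*}
Q_\eps(u_\eps)\le{}&q_\Sigma(v)+\frac14\int_\Sigma|\beta-\tau_\Sigma|^2v^2+C\cA\cN+o(1)(1+\cN^2)\\
&+C(\cA+\cB+\cC)(\cA+\cB+\cC+\|\nabla v\|).
\end{align*}
\end{Proposition}

\begin{Proof}
Let $R=R_\eps$. For $|w'|\le R$ put
$$
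T_x(w')=w'+g^\sigma(x),\qquad\sigma=s(1-|w'|/R).
$$
Then $dT_x=I+\Xi$, where $\Xi=-\frac sR\,\partial_\sigma g^\sigma\otimes\frac{w'}{|w'|}$ is odd in $w'$ and $o(1)$. Thus $T_x$ is a bi-Lipschitz map onto $B(g(x),R)\subset\Omega_x$. Define
$$
u_\eps(\Phi(x,w))=v(x)\,e^{\beta(x)\cdot w/2}\,U_R(T_x^{-1}w),
$$
extended by zero. This is an admissible Lipschitz function, and $\|u_\eps-J_\eps v\|\to0$. We estimate the terms of (\ref{metric}) on each fiber. Put
$$
\mathfrak a(x)^2=\frac s{\eps^4}\int_0^s|\partial_\sigma g^\sigma|^2d\sigma,\qquad
\mathfrak b(x)^2=\frac1{\eps^2s}\int_0^s|\nabla g^\sigma|^2d\sigma .
$$
The mean of $|\Xi|^2$ over the ball is at most $C\eps^2\mathfrak a^2$. Since $g^s=0$, we also have $|g^\sigma|\le\eps^2\mathfrak a$.

{\em Vertical part.} We have $\hat u_\eps\circ T_x=v\zeta U_R$, where $\zeta=(\rho^{1/2}e^{\beta\cdot w/2})\circ T_x$. By Lemma \ref{fermi},
$$
\zeta=1+O(\eps\Lambda_1),\qquad\partial\zeta=\tfrac12(\beta-\tau_\Sigma)+o(1)\Lambda_1 .
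$$
The integral of $|\partial_w\hat u_\eps|^2-\lambda_0R^{-2}\hat u_\eps^2$ equals $v^2$ times
$$
\int\Big(|(I+\Xi)^{-T}\partial(\zeta U_R)|^2-\lambda_0R^{-2}\zeta^2U_R^2\Big)\det(I+\Xi)\,dw' .
$$
Expand this in $\Xi$. The term of order zero is
$$
\int U_R^2|\partial\zeta|^2=\tfrac14|\beta-\tau_\Sigma|^2+o(1)\Lambda_1^2 .
$$
The linear term vanishes by parity if $\zeta$ is replaced by $1$, so it is $O(\Lambda_1\mathfrak a)$. The remainder is $O(\mathfrak a^2)$. To complete (\ref{vert}), note that $R^{-2}-\eps^{-2}=o(1)$ and $\int\cW\hat u_\eps^2\,dw=(W_\Sigma+o(1)\Lambda^2)v^2$.

{\em Angular part.} As $U_R$ is radial, $w=w'+o(\eps)$ and $\Xi=o(1)$, we have $\int|w\wedge\partial_wu_\eps|^2dw=o(1)v^2$.

{\em Horizontal part.} Differentiate $|w'|=|w-g^\sigma(x)|$ and use $w'\cdot\Gamma_iw'=0$. This gives $\big|D|w'|\big|\le C(|\nabla g^\sigma|+\Lambda|g^\sigma|)$. Also $|D(\beta\cdot w)|\le C\eps(|\nabla\beta|+\Lambda|\beta|)$. So the horizontal terms contribute at most
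$$
(1+o(1))\Big(|\nabla v|_\Sigma+C|v|\big(\mathfrak a+\mathfrak b+\eps|\nabla\beta|+o(1)\Lambda_1\big)\Big)^2 .
$$

Now integrate over $\Sigma$. By (\ref{g}), the substitution $y=y^\sigma(x)$, and $v(x)=v(y)+o(s)$, we have $\|\mathfrak av\|\le C\cA+o(1)$ and $\|\mathfrak bv\|\le C(\cA+\cB)+o(1)$. The assertion follows.
\end{Proof}

\begin{Corollary}\label{recov}
If $f\in W^{2,2}$ and $v\in C_c^\infty(B(0,1))$, there are $u_\eps$ with $\|u_\eps-J_\eps v\|\to0$ and $\limsup Q_\eps(u_\eps)\le q(v)$.
\end{Corollary}

\begin{Proof}
Choose a fixed $\beta\in C_c^\infty$ within $L^2$-distance $\eta$ of the components of $\tau$ on $B(0,1)$. Then $\cC\to0$, and $\cN$ is bounded independently of $\eta$. We have
$$
\|\partial_\sigma f_\sigma\|+\|\nabla k^\sigma\|\le Cs\|\nabla^2f\|,
$$
and hence $\cA+\cB\le C\eta\|v\|_\infty\|\nabla^2f\|$. Moreover $q_\Sigma(v)\to q(v)$ and $\tau_\Sigma\to\tau$ in $L^2$. Let $\eps\to0$, then $\eta\to0$, and pass to a diagonal family.
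\end{Proof}

\subsection{Proof of Theorem \ref{nec}}

\begin{Proof}
Take $\delta\le\eta^2$ and $v\in C_c^\infty(B(0,1))$. We first show that $F=vf\in W^{2,2}$. Apply Proposition \ref{upper} with
$$
\beta=\theta(1-\eps^2\Delta)^{-1}\Delta f_s,
$$
where $0<\theta<1$ will depend only on $m$. By (\ref{small}), $\eps|\beta|=o(1)$. We have
$$
W_\Sigma+\tfrac14|\beta-\tau_\Sigma|^2=\tfrac12N(\nabla^2f_s)-\tfrac12\beta\cdot\Delta f_s+\tfrac14|\beta|^2+O(\delta\Lambda_1^2).
$$
By (\ref{null}), $|\int N(\nabla^2f_s)v^2|\le C'\cN$. The hypothesis gives $Q_\eps(u_\eps)\ge-C'$. With Young's inequality we conclude that
\begin{equation}\label{n1}
\langle v\beta,v\Delta f_s\rangle\le C\big(\|v\beta\|^2+\cC^2+\eta^{-2}\cA^2+\cB^2+\eta^2\cN^2\big)+C' .
\end{equation}

Each of $\nabla^2f_s$, $\beta$, $\eps\nabla\beta$, $s\eps^{-2}\partial_\sigma f_\sigma$ and $\eps^{-1}\nabla k^\sigma$ has the form $T*\nabla f$, with a kernel satisfying $\int T=0$ and $\int|x||T|\le C'$. For such a kernel,
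$$
\|v(T*\nabla f)-T*\nabla F\|\le C'\big(\|\nabla v\|_\infty\|\nabla f\|+\|\nabla(f\nabla v)\|\big)\le C' .
$$
Up to bounded errors in $L^2$, we may therefore replace $f$ by $F$ and drop the factor $v$. Introduce the finite measure $d\mu=|\xi|^2|\hat F(\xi)|^2d\xi$, and put
$$
Y=\int\frac{|\xi|^2\hat\phi(s\xi)^2}{1+\eps^2|\xi|^2}\,d\mu,\qquad
Z=s^{-2}\int\min(|s\xi|^2,|s\xi|^{-1})\,d\mu .
$$
Here $\hat F$ is the unitary Fourier transform and $\hat\phi$ is the multiplier of convolution with $\phi$. Since $\hat\phi$ is an even Schwartz function,
$$
\int_0^1\Big(|\nabla\hat\phi(t\xi)|^2+|\hat\phi(t\xi)-\hat\phi(\xi)|^2\Big)dt\le C\min(|\xi|^2,|\xi|^{-1}).
$$
Plancherel's theorem now gives
\begin{gather*}
\eta^{-4}\cA^2+\eta^{-2}\cB^2+\cN^2\le CZ+C',\qquad\|v\beta\|^2+\cC^2\le2\theta^2Y+C',\\
\langle v\beta,v\Delta f_s\rangle\ge\theta Y-C'(1+\sqrt Z).
\end{gather*}
For small $\theta$, (\ref{n1}) therefore implies $Y\le C\eta^2Z+C'$.

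Multiply this by $\eps$ and integrate over $0<\eps<\eps_1$. Since $\hat\phi\ge1/2$ near the origin, the result is
$$
\int\log\big(1+\min(\eps_1|\xi|,c/\eta)^2\big)d\mu\le C\int\min(\eta^2\eps_1^2|\xi|^2,1)\,d\mu+C'\eps_1^2 .
$$
If $\eta=\eta(m)$ is small, then
$$
C\min(\eta^2t^2,1)\le\tfrac12\log\big(1+\min(t,c/\eta)^2\big)\qquad(t\ge0),
$$
as one sees separately for $t\le\eta^{-1/2}$ and $t\ge\eta^{-1/2}$. Both integrals are finite, so we can absorb the one on the right. We get $\int_{|\xi|\le1/\eps_1}|\xi|^2d\mu\le C'$ for all small $\eps_1$. Thus $F\in W^{2,2}$, and $L$ is of class $W^{2,2}$.

Corollary \ref{recov} now gives $q(v)\ge-C'\|v\|^2$ in each chart. By approximation this extends to Lipschitz $v$. Finally, for a finite $C^1$-partition of unity with $\sum\chi_j^2=1$ we have the IMS localization formula
\begin{equation}\label{ims}
q(\psi)=\sum_jq(\chi_j\psi)-\int_L\sum_j|d\chi_j|^2\psi^2 .
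\end{equation}
Hence $q$ is bounded below.
\end{Proof}

\section{The excess thickness}\label{S6}

Enlarging the radius of a fiber by $h$ lowers its ground state energy by an amount of order $\eps^{-3}h$. We compare this quantity with $V=\Var\nabla^2f$.

\begin{Lemma}\label{excess}
Assume {\rm(R)} and $f\in W^{2,2}$. Then $\eps^{-3}h=E_1+E_2+E_3$, with non-negative functions such that:
\begin{enumerate}
\item $s^{-l}\int_{B(x,2s)}E_1\le C\eta^2V(x)$ for all $x$;
\item $E_2\le C'$, and $E_2\to0$ in measure;
\item $E_3=0$ in cases {\rm(R1)} and {\rm(R2)}, and $\|E_3\|_{L^{l/2}}\to0$ in case {\rm(R3)}.
\end{enumerate}
\end{Lemma}

\begin{Proof}
For $y$ with $t=t(y)>0$, let $B=B(y,t)$. Let $\ell$ be the affine function with the same mean and mean gradient on $B$ as $k$. Call $y$ {\em regular} if $2t|\nabla\ell|\ge h/2$, and {\em singular} otherwise.

At a regular point, (\ref{h}) gives $h\le C\eps|\nabla\ell|^2$. For $y\in B(x,2s)$, the quantity $|\nabla\ell|$ is bounded by the maximal function of $1_{B(x,3s)}|\nabla k|$. By the maximal theorem and Lemma \ref{aver}, the restriction of $\eps^{-3}h$ to the regular points satisfies the first assertion. We assign it to $E_1$.

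At a singular point, $\sup_B|k-\ell|\ge h/4$. Suppose that $|\nabla k(y')-\nabla k(y'')|\le N_0|y'-y''|^\gamma$ with $0\le\gamma<1$. Then $h\le CN_0t^{1+\gamma}$. On any ball of radius $r$ inside $B$, the function $k-\ell$ is within $N_0r^{1+\gamma}$ of an affine function. Therefore
$$
h\le Cr^{-l/p}\|k-\ell\|_{L^p(B)}+CN_0r^{1+\gamma}\qquad(0<r\le t).
$$
Choose $r=(ch/N_0)^{1/(1+\gamma)}$ with $c$ small, so that $r\le t$ and the last term is absorbed. If $p<\infty$ and $1/p\ge1/2-2/l$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{gn}
\int_B|\nabla^2k|^2\ge c\,h^2t^{l-4}(r/t)^{2l/p}.
\end{equation}
We shall sum such estimates with the Vitali covering lemma. For any measurable set $S$ of singular points, it provides disjoint balls $B(y_i,t_i)$, with $y_i\in S$ and $t_i=t(y_i)$, such that each $y\in S$ lies in some $B(y_i,3t_i)$ with $t(y)\le2t_i$. Thus
\begin{equation}\label{vit}
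\int_Sh^b\le C\sum_ih(y_i)^b\,t_i^l\qquad(1\le b\le l).
\end{equation}

{\em Case} (R1). Take $\gamma=0$, $N_0=2\|\nabla k\|_\infty=o(1)$ and $p=6$. As $l\le6$, this $p$ is admissible and $2l/p\le2$. So (\ref{gn}) yields
$$
\int_B|\nabla^2k|^2\ge cN_0^{-2}h^4t^{l-6}\ge cN_0^{-2}\eps^{-3}ht^l .
$$
By (\ref{vit}) and Lemma \ref{aver}, the singular points of $B(x,2s)$ contribute at most $o(1)s^lV(x)$ to the integral of $\eps^{-3}h$. We take $E_1=\eps^{-3}h$.

{\em Case} (R2). Take $\gamma=\gamma_l$, $N_0=C'$ and $p=2l/(l-4)$. The definition of $\gamma_l$ means that $2+(l-4)/(1+\gamma_l)=2l/3$. Hence
$$
\int_B|\nabla^2k|^2\ge c'h^{2l/3}\ge c'\,(\eps^{-3}h)^{(l-6)/6}\,\eps^{-3}ht^l .
$$
Let $S_K$ be the set of singular points with $\eps^{-3}h\ge K$. By (\ref{vit}),
$$
\int_{S_K\cap B(x,2s)}\eps^{-3}h\le C'K^{-(l-6)/6}\int_{B(x,3s)}|\nabla^2k|^2 ,
$$
with $C'$ independent of $K$. For one large fixed $K$, Lemma \ref{aver} allows us to assign $S_K$ to $E_1$. The remaining singular points give $E_2\le K$. The same inequality holds on all of $\R^l$ for every $K>0$, and $\|\nabla^2k\|\to0$. So $E_2\to0$ in measure.

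{\em Case} (R3). At a singular point, the Sobolev inequality gives $h\le Ct\|\nabla^2k\|_{L^l(B)}$. This means $t/\eps\le C\|\nabla^2k\|_{L^l(B)}$. Assign all singular points to $E_3$. By (\ref{vit}),
$$
\int E_3^{l/2}\le C\sum_i(t_i/\eps)^{2l}\le C\|\nabla^2k\|_{L^l}^{2l}\to0 .
$$
\end{Proof}

\section{A lower bound for the renormalized forms}\label{S7}

Throughout this section $f\in W^{2,2}$, and $0\le u\in W^{1,2}_0(L(\eps))$ is a non-zero function supported in the unit ball. All constants and all terms $o(1)$ are uniform in $u$. In Fermi coordinates put
$$
v(x)=\Big(\int u(x,w)^2dw\Big)^{1/2},\qquad\tilde v=\big((v^2)_s\big)^{1/2}.
$$
We first compare $Q_\eps(u)$ with $q_\Sigma(v)$, and then $q_\Sigma(v)$ with $q(\tilde v)$. Both steps produce errors of the form
$$
\cE(\theta)=\int\theta\,\big(|\nabla v|^2+\Lambda^2v^2\big)dx .
$$

\subsection{Reduction to the reference submanifold}

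Let $R=\eps+e(x)$ and $\hat u=\rho^{1/2}u$. By Lemma \ref{fiber}, $\hat u(x,\cdot)\in W_0^{1,2}(B(g,R))$ for almost every $x$. Write $\hat u=\kappa(x)U_R(w-g)+u^\perp$, an orthogonal decomposition on each fiber with $\kappa\ge0$. The spectral gap of the ball gives
\begin{equation}\label{gap}
\begin{split}
\cD(x)&:=\int\big(|\partial_w\hat u|^2-\lambda_0R^{-2}\hat u^2\big)dw\\
&\ge c\int\big(|\partial_wu^\perp|^2+\eps^{-2}|u^\perp|^2\big)dw .
\end{split}
\end{equation}

\begin{Lemma}\label{red}
There is a function $0\le\vartheta=o(1)$ with
\begin{equation}\label{theta}
\vartheta v\le C\big(\eps^2\Lambda^2v+\Lambda|g|v+\eps^2\Lambda\sqrt{\cD}\big)
\end{equation}
such that
$$
Q_\eps(u)\ge q_\Sigma(v)+\frac12\int\cD-C\cE(\vartheta)-C\eps^{-3}\int ev^2-o(1)\|v\|^2 .
$$
\end{Lemma}

\begin{Proof}
Where $v>0$, let $\bar w=v^{-2}\int wu^2dw$ and $\vartheta=\eps^2\Lambda^2+\Lambda|\bar w|$. Elsewhere let $\vartheta=0$. Then $\vartheta\le C\eps\Lambda=o(1)$. The density $U_R(w-g)^2$ has barycenter $g$, and $\rho=1+O(\eps\Lambda)$. So (\ref{gap}) implies (\ref{theta}). We again treat the terms of (\ref{metric}) on each fiber.

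{\em Vertical part.} By Lemma \ref{fermi}, $\cW\rho$ is the sum of $W_\Sigma$, a linear function of $w$ with coefficients $O(\Lambda^3)$, and a remainder $O(\eps^2\Lambda^4)$. Hence (\ref{vert}) gives
$$
\int\big(|\partial_wu|^2-\lambda_0\eps^{-2}u^2\big)\rho\,dw\ge\cD+\big(W_\Sigma-C\Lambda^2\vartheta-C\eps^{-3}e\big)v^2 .
$$

{\em Angular part.} We have $w\wedge\partial_wU_R(w-g)=g\wedge\partial_wU_R(w-g)$ and $g=o(\eps)$. With (\ref{gap}), this gives
$$
\int|w\wedge\partial_wu|^2\rho\,dw\le o(1)v^2+C\eps^2\cD .
$$

{\em Horizontal part.} After multiplication by $\rho$, the horizontal terms in (\ref{metric}) are at least $\langle SDu,Du\rangle_\Sigma$, where $S=\rho(I+2A_w-C\eps^2\Lambda^2I)>0$. The matrix $S^{-1}-I$ is linear in $w$ with coefficients $O(\Lambda)$, up to a remainder $O(\eps^2\Lambda^2)$. Since the $\Gamma_i$ are antisymmetric, $\int uDu\,dw=v\nabla v$. With $p=\nabla v/v$ we obtain
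\begin{align*}
\int\langle SDu,Du\rangle_\Sigma\,dw&\ge\int\big(2u\langle Du,p\rangle_\Sigma-u^2\langle S^{-1}p,p\rangle_\Sigma\big)dw\\
&\ge(1-C\vartheta)|\nabla v|_\Sigma^2 .
\end{align*}
Integration over $\Sigma$ completes the proof.
\end{Proof}

\subsection{The gain from mollification}

Let $p=\nabla v/v$ and $\tilde p=\nabla\tilde v/\tilde v$, so that $|\tilde p|\le1/s$. The measure
$$
d\mathsf m=v(x)^2\phi^{(s)}(x-y)\,dx\,dy
$$
has marginals $v^2dx$ and $\tilde v^2dy$. With respect to it, $\tilde p(y)$ is the conditional mean of $p(x)$ given $y$. This is the classical reason why convolution decreases Fisher information \cite{Bl}. We keep the amount of the decrease,
\begin{equation}\label{F}
\cF=\int|p(x)-\tilde p(y)|^2d\mathsf m=\|\nabla v\|^2-\|\nabla\tilde v\|^2 .
\end{equation}

\begin{Lemma}\label{gain}
We have
$$
q_\Sigma(v)\ge q(\tilde v)+\frac12\cF+\frac18\int Vv^2-C\cE(\Var z).
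$$
\end{Lemma}

\begin{Proof}
Use (\ref{qloc}). By the conditional mean property,
\begin{align*}
\int a(z)[\nabla\tilde v,\nabla\tilde v]&=\int a(z(y))[p,p]\,d\mathsf m-\int a(z(y))[p-\tilde p,p-\tilde p]\,d\mathsf m\\
&\le\int(a(z))_s[\nabla v,\nabla v]-\tfrac12\cF .
\end{align*}
Taylor's formula gives $(a(z))_s=a(z_s)+O(\Var z)$, because the linear term has mean zero.

For the potential let $B=\nabla^2f$. Fix $x$, put $\bar B=B_s(x)$, and average
$$
P(z,B)=P(z,\bar B)+\partial_BP(z,\bar B)(B-\bar B)+P_2(z,B-\bar B)
$$
against $\phi^{(s)}(x-\cdot)$. Expanding the first two terms about $z_s(x)$ and using (\ref{P2}), we get
\begin{align*}
(P(z,B))_s\le{}&P(z_s,B_s)+C\Lambda^2\Var z+C\Lambda\sqrt{V\Var z}\\
&-(\tfrac14-C\delta)V+\tfrac14\big((N(B))_s-N(B_s)\big).
\end{align*}
By (\ref{null}), the last bracket is the divergence of a vector field made of covariances of $\nabla f$ and $\nabla^2f$. This field is bounded by $C\sqrt{V\Var z}$. Multiply by $v^2$, integrate, move the divergence onto $v^2$, and apply Young's inequality. Since $\int(P(z,B))_sv^2=\int P(z,B)\tilde v^2$, the assertion follows.
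\end{Proof}

\subsection{Absorption of the errors}

We collect the positive terms in
$$
\cG=\cF+\int Vv^2+\int\cD+s\|v\|^2 .
$$

\begin{Lemma}\label{interp}
For bounded functions $\theta,E\ge0$, and with $E^\sharp(x)=s^{-l}\int_{B(x,s)}E$,
\begin{align}
s^2\int\Lambda^4v^2&\le C\delta^2\cG,\label{i1}\\
\cE(\theta)&\le2\|\theta\|_\infty\cG+Cs^{-1}\|\theta v\|\,\cG^{1/2},\label{i2}\\
\int Ev^2&\le C\int E^\sharp v^2+Cs^2\|E\|_\infty\cG .\label{i3}
\end{align}
\end{Lemma}

\begin{Proof}
Put $X=(\tilde p)_s$ and $r=|\nabla v-Xv|$. Then $|X|\le1/s$ and $\cF=\|r\|^2+\int v^2\Var\tilde p$. By (\ref{poinc}),
\begin{equation}\label{ctrl}
\|r\|^2+s^2\|v\nabla X\|^2+s^2\|v\nabla^3f_s\|^2\le\cG .
\end{equation}
We integrate by parts as in the fourth power estimates of \cite{LV}. For $I_1=\int|X|^4v^2$ we have
\begin{align*}
I_1&=-\frac12\int\diver(|X|^2X)v^2-\int|X|^2vX\cdot(\nabla v-Xv)\\
&\le CI_1^{1/2}\big(\|v\nabla X\|+s^{-1}\|r\|\big).
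\end{align*}
Hence $s^2I_1\le C\cG$.

Let $B_s=\nabla^2f_s$ and $I_2=\int|B_s|^4v^2$. Integrate one factor $B_s$ by parts. Since $|\nabla f_s|\le\delta$ and $s|B_s|\le1$,
\begin{align*}
I_2&\le C\delta\int|B_s|^2v\,\big(|\nabla B_s|v+|B_s|r+|B_s||X|v\big)\\
&\le C\delta I_2+C\delta I_2^{1/2}\big(\|v\nabla B_s\|+s^{-1}\|r\|+I_1^{1/2}\big).
\end{align*}
Thus $s^2I_2\le C\delta^2\cG$. As $s^2\|v\|^2\le s\cG$, this proves (\ref{i1}). Inequality (\ref{i2}) follows from $|\nabla v|^2\le2r^2+2|X|^2v^2$ and the Cauchy--Schwarz inequality.

For (\ref{i3}), tile $\R^l$ by cubes $K$ of side $cs$. Let $\bar v$ be the mean of $v$ on $K$. On $K$ we have
$$
v\le\bar v+T|\nabla v|\le\bar v+Tr+s^{-1}Tv,
$$
where $T$ is the integral operator on $K$ with kernel $C|x-y|^{1-l}$. For small $c$, its norm is at most $s/2$ on both $L^2(K)$ and $L^\infty(K)$. Iteration gives $v\le2\bar v+v_1$ with $\|v_1\|_{L^2(K)}\le s\|r\|_{L^2(K)}$. Therefore
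$$
\int_KEv^2\le\frac8{|K|}\int_KE\int_Kv^2+2s^2\|E\|_\infty\int_Kr^2 .
$$
Sum over the cubes and use (\ref{ctrl}).
\end{Proof}

\begin{Proposition}\label{lower}
Assume {\rm(R)}. Let $\eta=\eta(m)$ be small and $\delta\le\eta^3$. There are numbers $\theta_\eps\to0$ and functions $0\le b_\eps\le C'$ tending to zero in measure, both independent of $u$, such that
$$
(1-\theta_\eps)\,q(\tilde v)+c\,\cG\le Q_\eps(u)+\int b_\eps v^2 .
$$
\end{Proposition}

\begin{Proof}
Let $\theta=\vartheta+\Var z=o(1)$. Lemmas \ref{red} and \ref{gain} give
\begin{equation}\label{pre}
q(\tilde v)+\tfrac18\cG\le Q_\eps(u)+C\cE(\theta)+C\eps^{-3}\int ev^2+o(1)\|v\|^2 .
\end{equation}
By (\ref{small}), the three terms on the left of the first inequality of Lemma \ref{aver} are bounded by a function of the form $\omega=\min\{o(1),Cs^2(\Lambda^2+V)\}$. Distinguishing the cases $V\le\Lambda^2$ and $V>\Lambda^2$, we find
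$$
s^{-2}\omega^2\le Cs^2\Lambda^4+o(1)V .
$$
Put $E_0=s^{-2}\Lambda_*^2|g|^2$. By (\ref{g}), $E_0^\sharp\le Cs^{-2}\omega^2$ and $s^2E_0=o(1)$. So (\ref{i1}) and (\ref{i3}) imply
\begin{equation}\label{E0}
\int E_0v^2+s^{-2}\|v\Var z\|^2\le C\delta^2\cG .
\end{equation}
Together with (\ref{theta}) and (\ref{i1}), this gives $s^{-2}\|\theta v\|^2\le C\eta^{-4}\delta^2\cG$. By (\ref{i2}), therefore, $\cE(\theta)\le C\eta\,\cG$.

It remains to treat
$$
\eps^{-3}e=C\eta^2E_0+C(E_1+E_2+E_3)\circ y^0 .
$$
The first term is covered by (\ref{E0}). The map $y^0$ has differential $I+O(\delta)$ and moves points by $o(s)$, and $s^2E_1=o(1)$. So Lemma \ref{excess} and (\ref{i3}) give $\int(E_1\circ y^0)v^2\le C\eta^2\cG$. For small $\eta$, all these errors are absorbed on the left of (\ref{pre}). The term with $E_2$ and the term $o(1)\|v\|^2$ go into $b_\eps$.

The term with $E_3$ occurs only in case (R3). By the Sobolev inequality and (\ref{F}), it is at most
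$$
o(1)\|\nabla v\|^2=o(1)(\|\nabla\tilde v\|^2+\cF).
$$
In this case the potential lies in $L^{l/2}+L^\infty$, so that $\|\nabla\tilde v\|^2\le4q(\tilde v)+C'\|v\|^2$. This accounts for $\theta_\eps$.
\end{Proof}

\section{Epi-convergence and the limit semigroup}\label{S8}

We return to $M$ and assume the hypotheses of Theorem \ref{main}. Write $Q_\eps^\alpha=Q_\eps+\alpha\|\cdot\|^2$ and $q^\alpha=q+\alpha\|\cdot\|^2$.

\subsection{Convergence of the forms}

\begin{Proposition}\label{epi}
For all large $\alpha$ and small $\eps$ we have $Q_\eps^\alpha\ge\|\cdot\|^2$, and the following holds.

{\rm(i)} Suppose that $Q_\eps^\alpha(u_\eps)$ is bounded along a sequence $\eps\to0$. Then there are $\psi_\eps$, bounded in the domain of $q$, with $\|u_\eps-J_\eps\psi_\eps\|\to0$. If $\psi_\eps\to\psi$ weakly in $L^2(L)$, then $\liminf Q_\eps^\alpha(u_\eps)\ge q^\alpha(\psi)$.

{\rm(ii)} For every $\psi$ in the domain of $q$ there are $u_\eps$ with $\|u_\eps-J_\eps\psi\|\to0$ and $Q_\eps(u_\eps)\to q(\psi)$.
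\end{Proposition}

\begin{Proof}
First let $u_\eps\ge0$ be supported in the unit ball of a model chart, and define $v,\tilde v$ as in Section \ref{S7}. Put $\psi_\eps=\chi\tilde v$, where $\chi\in C_c^\infty(B(0,3))$ equals one on $B(0,2)$. This is a Lipschitz function on the original submanifold. For $|x|\ge2$ we have $\tilde v+|\nabla\tilde v|\le Ce^{-c|x|/s}\|v\|$. Hence
$$
|q(\psi_\eps)-q(\tilde v)|+\|\psi_\eps-\tilde v\|^2\le o(1)\|v\|^2 .
$$
Since $q$ is bounded below, Proposition \ref{lower} gives $Q_\eps(u_\eps)\ge-C'\|u_\eps\|^2$.

Suppose in addition that $Q_\eps(u_\eps)$ and $\|u_\eps\|$ are bounded. Then $\cG$ and $q(\psi_\eps)$ are bounded. By (\ref{gap}), $u_\eps-U_\eps(w)v(x)\to0$ in $L^2$. By (\ref{i2}) with $\theta=s^2$, we have $s\|\nabla v\|\to0$. Moreover,
\begin{align*}
\int\sup_{|x'-x|\le C'\eps}|\tilde v(x')-v(x)|^2dx&\le C'\iint\phi^{(s)}(x-y)|v(y)-v(x)|^2dx\,dy\\
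&\le C's^2\|\nabla v\|^2 .
\end{align*}
The retraction $\pi$ moves points of the tube by at most $C'\eps$. We conclude that
\begin{equation}\label{loc}
\|u_\eps-J_\eps\psi_\eps\|\to0,\qquad Q_\eps(u_\eps)\ge q(\psi_\eps)-C'\int_Lb_\eps\psi_\eps^2-o(1).
\end{equation}

For general $u_\eps$, choose finitely many $C^1$-functions $\chi_j$, supported in such unit balls, with $\sum\chi_j^2=1$ near $L$. By Whitney's extension theorem we can arrange that their gradients along $L$ are tangent to $L$. The continuous function $\Theta=\sum|d\chi_j|^2$ then restricts on $L$ to the function in (\ref{ims}). We have
$$
Q_\eps^\alpha(u_\eps)=\sum_{j,\pm}\Big(Q_\eps\big((\chi_ju_\eps)^\pm\big)+\int(\alpha-\Theta)\big((\chi_ju_\eps)^\pm\big)^2\Big).
$$
For large $\alpha$, each summand dominates the squared norm of its argument. This proves the first assertion.

In the situation of (i), apply (\ref{loc}) to each $(\chi_ju_\eps)^\pm$, obtaining functions $\psi_{j,\eps}^\pm\ge0$. Then $\psi_\eps=\sum_j\chi_j(\psi^+_{j,\eps}-\psi^-_{j,\eps})$ is bounded in the domain of $q$, and $\|u_\eps-J_\eps\psi_\eps\|\to0$.

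Pass to a subsequence realizing the lower limit. By Lemma \ref{closable} we may assume that $\psi_{j,\eps}^\pm\to\psi_j^\pm$ weakly in the domain of $q$ and almost everywhere. We may also assume that $b_\eps\to0$ almost everywhere in each chart. Then $\psi_j^+-\psi_j^-=\chi_j\psi$. Also $\psi_j^+\psi_j^-=0$, because $\langle\psi_{j,\eps}^+,\psi_{j,\eps}^-\rangle\to0$.

Choose $\alpha_0$ with $q^{\alpha_0}\ge0$, and let $\alpha$ be so large that $\alpha-\alpha_0-\Theta-C'b_\eps\ge0$. Weak lower semicontinuity of $q^{\alpha_0}$ and Fatou's lemma give
$$
\liminf Q_\eps^\alpha(u_\eps)\ge\sum_{j,\pm}\Big(q(\psi_j^\pm)+\int_L(\alpha-\Theta)(\psi_j^\pm)^2\Big).
$$
By Lemma \ref{closable} and (\ref{ims}), the right side is at least $q^\alpha(\psi)$. This proves (i).

For (ii), consider the set of $\psi$ for which there are $u_\eps$ with $\|u_\eps-J_\eps\psi\|\to0$ and $\limsup Q_\eps(u_\eps)\le q(\psi)$. By (i), such families satisfy $Q_\eps(u_\eps)\to q(\psi)$. The set is a linear space, by (i) and the identity
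$$
Q_\eps(u+u')=2Q_\eps(u)+2Q_\eps(u')-Q_\eps(u-u').
$$
It is closed in the form norm by a diagonal argument. It contains the functions of Corollary \ref{recov}, whose span is dense in the domain of $q$.
\end{Proof}

\subsection{Proof of Theorem \ref{main}}

\begin{Proof}
Take $\alpha$ such that Proposition \ref{epi} holds for $\alpha-1$. Put
$$
G_\eps=(H_\eps+\alpha)^{-1},\qquad G=(H+\alpha)^{-1},\qquad T_\eps=J_\eps^*G_\eps J_\eps .
$$
The operators $G_\eps$ map bounded families to families of bounded energy. So Proposition \ref{epi}(i) gives $\|(1-J_\eps J_\eps^*)G_\eps\|\to0$. By self-adjointness,
\begin{equation}\label{compr}
\|G_\eps-J_\eps T_\eps J_\eps^*\|\to0 .
\end{equation}

(i) For $a\in L^2(L)$, the function $u_\eps=G_\eps J_\eps a$ minimizes $Q_\eps^\alpha(u)-2\langle J_\eps a,u\rangle$. By Proposition \ref{epi}(ii), the upper limit of these minima is at most the minimum of $q^\alpha-2\langle a,\cdot\rangle$, which is attained only at $Ga$. Take any subsequence along which $T_\eps a$ has a weak limit $\psi$ and $\|u_\eps\|$ converges. By Proposition \ref{epi}(i) for $\alpha-1$, the lower limit of the minima is at least
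$$
q^\alpha(\psi)-2\langle a,\psi\rangle+\big(\lim\|u_\eps\|^2-\|\psi\|^2\big).
$$
The last bracket is non-negative. Hence it vanishes and $\psi=Ga$. Thus $T_\eps\to G$ strongly. With (\ref{compr}), this proves the statement about resolvents.

By iteration, the statement holds for all polynomials in $G_\eps$ without constant term. The functions $x\mapsto\exp(-\frac t2(x^{-1}-\alpha))$ are continuous on $[0,1]$ and vanish at zero. For $t$ in a compact subset of $(0,\infty)$ they form a compact subset of $C[0,1]$. Polynomial approximation gives the statement about semigroups.

(ii) Each $H_\eps$ has compact resolvent. So either kind of norm convergence forces $H$ to have compact resolvent.

Conversely, let $G$ be compact, and let $a_\eps\to0$ weakly in $L^2(L)$ along a sequence. Then $T_\eps a_\eps\to0$ weakly, because $T_\eps$ is self-adjoint and converges strongly. By Proposition \ref{epi}(i), this sequence is also relatively compact. So $(T_\eps-G)a_\eps\to0$ in norm. Together with strong convergence, this yields $\|T_\eps-G\|\to0$. Now (\ref{compr}), polynomial approximation and the minimax principle give the remaining assertions.
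\end{Proof}

\section{Counterexamples}\label{S9}

Both examples start from a smooth closed submanifold of $\R^m$ which contains an open piece of $\R^l\times\{0\}$. We replace this piece by the graph of a small compactly supported map $f$. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1=\chi(0)$, and let $e_1,\dots,e_n$ now denote the standard basis of $\R^n$.

\subsection{Proof of Theorem \ref{sharp}}

\begin{Proof}
For large $j$ put
$$
r_j=2^{-j},\qquad h_j=r_j^{1+\gamma},\qquad d_j=(h_j^2r_j^{l-4})^{1/l}.
$$
Then $h_j\ll r_j\ll d_j$. In the flat piece, choose disjoint cubes $K_j$ of side comparable to $j^{-2}$ which accumulate at a single point, and such that $K_j$ is tiled by cells of side $d_j$. In each cell place $2n$ spikes
$$
\pm h_j\,\chi\big((x-x_{a,\pm})/r_j\big)\,e_a,\qquad a=1,\dots,n,
$$
with disjoint supports. Let $f$ be the sum of all spikes. Their $C^{1,\gamma}$-norms are uniformly bounded. So $f\in C^{1,\gamma}$, and $f$ is smooth away from the accumulation point.

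On the spikes in $K_j$ we have $|A|\le Ch_jr_j^{-2}$. Split a function $\psi$ on a cell into its mean and the remainder. The H\"older and Sobolev--Poincar\'e inequalities give, with all integrals over the cell,
\begin{align*}
\int|A|^2\psi^2&\le Ch_j^2r_j^{-4}\Big(r_j^2\int|\nabla\psi|^2+(r_j/d_j)^l\int\psi^2\Big)\\
&=Cr_j^{2\gamma}\int|\nabla\psi|^2+C\int\psi^2 .
\end{align*}
Since $r_j\to0$, and $A$ is bounded on any finite union of the cubes, $|A|^2$ is integrable and infinitesimally form bounded.

A calculation shows that
$$
\frac{d_j^2}{h_j}=h_j^{\,b},\qquad b=\frac{2(l-2+2\gamma)}{l(1+\gamma)}-1,
$$
and that $b>1/3$ is equivalent to $\gamma<\gamma_l$. Fix $b'\in(1/3,b)$. Given a small $\eps$, choose $j$ with $h_j^{b'}$ comparable to $\eps$, and drop the index from $h_j$ and $d_j$. Then $h\ll d\ll\eps$ and $d^2\ll\eps h$. We claim that
\begin{equation}\label{slab}
K_j\times B\big(0,\eps+h/(4\sqrt n)\big)\subset L(\eps).
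\end{equation}
Let $(x,w)$ lie in the left side. If $|w|\le3\eps/4$, the point is within distance $\eps$ of $(x,f(x))$. Otherwise, the cell of $x$ contains a spike whose direction has scalar product at least $|w|/\sqrt n$ with $w$. The squared distance to its tip is at most
$$
|w|^2-\frac{2h|w|}{\sqrt n}+h^2+ld^2\le\eps^2-\frac{\eps h}{\sqrt n}+2h^2+ld^2<\eps^2 .
$$
This proves (\ref{slab}). By domain monotonicity,
$$
\inf\spec H_\eps\le-c\,\frac h{\eps^3}+C'j^4\le-c'\eps^{1/b'-3}+C'|\log\eps|^4\to-\infty .
$$
\end{Proof}

\subsection{The Sobolev exponent in Corollary \ref{sob}}

Let $F_j(x)=j^{-3}\chi(x)\sin(j^2x_1)e_1$. Then $\nabla F_j=O(1/j)$ and $\nabla^2F_j=O(j)$. The graph of $F_j$ has effective potential
$$
-\tfrac14j^2\chi^2\sin^2(j^2x_1)+O(1).
$$
So its effective form, evaluated at $\chi$, is at most $-cj^2$ for large $j$.

Let $f$ be the sum, over large $j$, of the copies $2^{-j}F_j(2^j(x-x^{(j)}))$, placed in disjoint balls which accumulate at one point. Then $f\in C^1$. Since $\sum j^p2^{-j(l-p)}<\infty$, we also have $f\in W^{2,p}$ for all $p<l$. The rescaled copies of $\chi$ show that $q$ cannot be bounded below. By Theorem \ref{nec}, the operators $H_\eps$ are not uniformly bounded below, and the semigroups do not converge.

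\end{document}
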